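\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\operatorname{E}}
\renewcommand{\P}{\operatorname{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{A Shot-Noise Proof of the Diffusive Scaling Limit of\\ Forward Event-Chain Monte Carlo}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Forward Event-Chain Monte Carlo (FECMC) is a piecewise deterministic sampler that can run without global velocity refreshment. Shiba and Kamatani showed, through the convergence of semimartingale characteristics, that its potential process on a high-dimensional standard Gaussian target has an Ornstein--Uhlenbeck limit with squared diffusion coefficient $\sqrt{32/\pi}$.

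We give a short proof of this theorem. In every dimension, the potential at the bounce times is exactly a linear shot-noise process read at its jumps. The limit then follows from Donsker's theorem and the law of large numbers, with no moment expansions and no martingale estimates. A separate short argument, based on a perturbed test function, proves the companion theorem for positive refreshment rates and leads to closed formulae for the diffusion coefficients.
\end{abstract}

\section{Introduction}

Markov chain Monte Carlo methods built on piecewise deterministic Markov processes (PDMPs) replace accept--reject steps by continuous motion with random changes of direction. They reached statistics from computational physics \citep{PdW2012}, notably through the Bouncy Particle Sampler (BPS) of \citet{BVD2018}. Since BPS reflects its velocity deterministically, it must also redraw the velocity at some rate $\rho>0$ in order to be ergodic. Forward Event-Chain Monte Carlo (FECMC), due to \citet{MDS2020}, randomizes the reflection itself and is meant to be run with $\rho=0$.

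\citet{SK2026} quantified the benefit for standard Gaussian targets. Their main result, Theorem~3.7, states that for $\rho=0$ the rescaled potential of FECMC converges, as the dimension $d$ grows, to the Ornstein--Uhlenbeck (OU) process
\begin{equation}\label{eq-OU}
 \mathrm{d}Y_t=-\frac{\sigma^2}{4}Y_t\dd t+\sigma\dd B_t,\qquad Y_0\sim N(0,2),
\end{equation}
with $\sigma^2=\sqrt{32/\pi}$. Their proof expands conditional moments of the jump chain, applies a Doob inequality for quasimartingales, and verifies the convergence of three semimartingale characteristics as required by \citet[Theorem~IX.3.48]{JS2003}. Their Theorem~3.9 covers $\rho>0$. For its details they refer to the proof of \citet{BKR2022} for BPS, which combines regeneration with Stein's method. We know of no other proof of either theorem.

This paper proves both statements under the same assumptions and by shorter routes. The main observation concerns $\rho=0$. Between two bounces, the potential first shrinks by a random factor and then grows by a random amount. The growth is exponentially distributed, and so is minus the logarithm of the factor. These are exactly the dynamics of a process that decays at a constant rate and receives compound Poisson input. Such a process is a linear functional of its input, so its OU limit is a consequence of Donsker's theorem.

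Section~\ref{sec-scaling} states this representation and the two limit theorems. Section~\ref{sec-diffusivity} evaluates the diffusion coefficients. The whole proof of the main theorem is Appendix~\ref{app-A}, which does not depend on the other appendices. No result of \citet{SK2026} is assumed.

\section{Background and Setting}

\subsection{Scaling Limits and Related Work}

The comparison of samplers through diffusion limits goes back to \citet{RGG1997}. High-dimensional limits of PDMP samplers were obtained by \citet{DPBD2021} and \citet{BKR2022}, and \citet{ABKR2025} studied the transient phase by averaging. \citet{Bierkens2026} surveys the area.

Several of our ingredients are known. \citet{BVD2018} reduced BPS on an isotropic Gaussian target to a two-dimensional process. That a sampler climbs an exponential amount of energy before it bounces is the construction of \citet{PdW2012}; see also \citet{Monmarche2016}. The one-step formulae for the FECMC jump chain, and the distribution function \eqref{eq-W} below, appear in \citet[Appendix~B]{SK2026}, where they are used to compute moments. That chain is a beta--gamma autoregression of the type studied by \citet{LMH1989}. Shot noise with exponential jumps is the Gamma-OU process of \citet{BNS2001}, and the Gaussian limit of dense shot noise is classical \citep{Rice1944}. What we add is the identification of FECMC with this process and its use to prove the theorem. For $\rho>0$ we apply the perturbed test function method of \citet{Kurtz1973} and \citet{PSV1977}.

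\subsection{The FECMC Process}

Let $d\ge2$, let the target be $\pi^d=N_d(0,I_d)$, and let $\mu^d$ be the uniform distribution on the unit sphere of $\R^d$. Write $r_\pm=\max(\pm r,0)$. The state of the sampler is $(X_t,V_t)$, where $\dot X_t=V_t$ and $|V_t|=1$. We follow twice the potential and the radial momentum,
\[
 Q_t=|X_t|^2,\qquad R_t=(X_t|V_t),
\]
and leave their dependence on $d$ implicit. Between events,
\begin{equation}\label{eq-flow}
 \dot R_t=1,\qquad \dot Q_t=2R_t,\qquad\text{so that $Q_t-R_t^2$ is constant.}
\end{equation}
Events change only the velocity, and are of two kinds.
\begin{itemize}
\item A \emph{bounce} occurs at rate $(R_t)_+$ and resets $R_t$ to $-\sqrt{Q_t}\,W$. Here $W$ is a fresh draw from the density $(d-1)w(1-w^2)^{(d-3)/2}$ on $(0,1)$, that is,
\begin{equation}\label{eq-W}
 \P[W>w]=(1-w^2)^{(d-1)/2}.
\end{equation}
The rule that updates the velocity orthogonally to $X_t$ has no effect on $(Q,R)$.
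\item A \emph{refreshment} occurs at rate $\rho\ge0$ and redraws $V_t$ from $\mu^d$. It resets $R_t$ to $\sqrt{Q_t}\,\Theta$, where $\Theta$ is one coordinate of a fresh draw from $\mu^d$.
\end{itemize}
The standard Rayleigh distribution is denoted by $\chi(2)$. If $\tau\sim\chi(2)$, then $\P[\tau>x]=e^{-x^2/2}$, $\E[\tau]=\sqrt{\pi/2}$, and $\tau^2$ is exponential with mean $2$.

\section{Scaling Analysis}\label{sec-scaling}

\begin{assumption}\label{ass}
The process $(X,V)$ is started from its invariant distribution $\pi^d\otimes\mu^d$.
\end{assumption}

The object of study is the scaled potential process
\[
 Y^d_t=\frac{Q_{dt}-d}{\sqrt d},\qquad t\ge0 .
\]
We write $\Rightarrow$ for convergence in law as $d\to\infty$, in the Skorokhod space $D[0,\infty)$ in the case of processes. Under Assumption~\ref{ass}, $R_0\sim N(0,1)$ and $Y_0^d\Rightarrow N(0,2)$.

\subsection{Shot Noise}

\begin{proposition}[Exact Representation]\label{prop-shot}
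Let $\rho=0$, and let $S_0<S_1<\cdots$ be the bounce times. There are independent $\chi(2)$ variables $\eta_1,\tau_1,\eta_2,\tau_2,\dots$, independent of $Q_{S_0}$, with the following property. Put
\[
 \Gamma_n=\sum_{k=1}^n\eta_k^2,\qquad J_u=\sum_{n\ge1}\tau_n^2\,1_{\{\Gamma_n\le u\}},
\]
and let $G$ solve
\begin{equation}\label{eq-G}
 G_u=Q_{S_0}-\frac1{d-1}\int_0^uG_s\dd s+J_u .
\end{equation}
Then, for every $n\ge1$, we have $Q_{S_n}=G_{\Gamma_n}$ and
\begin{gather}
 \inf_{[\Gamma_{n-1},\Gamma_n]}G\le Q_t\le\sup_{[\Gamma_{n-1},\Gamma_n]}G,\qquad S_{n-1}\le t\le S_n,\label{eq-sandwich}\\
 S_n-S_{n-1}=\tau_n+\Bigl(\frac1{d-1}\int_{\Gamma_{n-1}}^{\Gamma_n}G_u\dd u\Bigr)^{1/2}.\label{eq-clock}
\end{gather}
\end{proposition}

The input $J$ is a compound Poisson process whose law does not depend on $d$.

\subsection{Potential}

\begin{theorem}[Scaling Limit without Refreshment]\label{thm-main}
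Under Assumption~\ref{ass} with $\rho=0$, we have $Y^d\Rightarrow Y$, where $Y$ solves \eqref{eq-OU} with $\sigma^2=\sigma_F^2:=\sqrt{32/\pi}$.
\end{theorem}

\begin{remark}[Nonstationary Starts]
The proof uses Assumption~\ref{ass} only through $Y_0^d\Rightarrow Y_0$ and $R_0=o_{\P}(d^{1/4})$. The theorem therefore holds under these two conditions alone, for any law of $Y_0$.
\end{remark}

For $\rho>0$, the coefficient is expressed through the stationary PDMP $R^F$ with generator
\[
 L^Ff(r)=f'(r)+r_+\bigl(\nu(f)-f(r)\bigr),\qquad \nu(f):=\E[f(-\tau)],\quad\tau\sim\chi(2).
\]
Each cycle of $R^F$ runs at unit speed from $-\tau$ to an independent copy of $\tau$. Its stationary density is thus proportional to $\P[\tau>|r|]$, so its marginal law is $\gamma:=N(0,1)$.

\begin{theorem}[Scaling Limit with Refreshment]\label{thm-rho}
Under Assumption~\ref{ass} with $\rho>0$, we have $Y^d\Rightarrow Y$, where $Y$ solves \eqref{eq-OU} with
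\begin{equation}\label{eq-GK}
 \sigma^2=\sigma_F^2(\rho):=8\int_0^\infty e^{-\rho t}\E[R^F_0R^F_t]\dd t .
\end{equation}
\end{theorem}

\subsection{Proof Strategy}

Equation \eqref{eq-G} already has the exact linear drift of an OU process, so the drift needs no approximation. Only the input has to be replaced by a Brownian motion. What remains is to compare two clocks. Each bounce advances the clock of $G$ by $2$ on average, and that of the sampler by about $\sqrt{2\pi}$. The ratio $\sqrt{2/\pi}$ is the drift coefficient $\sigma_F^2/4$. The bound \eqref{eq-sandwich} takes care of the path between bounces.

Refreshments interrupt the cycles on which \eqref{eq-G} rests. For Theorem~\ref{thm-rho} we use instead that $(Q,R)$ is Markov, and expand its generator to one order beyond the leading term. An explicit resolvent removes the dependence on $R$. Stationarity then determines the drift from the diffusion coefficient. This is carried out in Appendix~\ref{app-B}.

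\section{Diffusivity}\label{sec-diffusivity}

The same resolvent evaluates \eqref{eq-GK}. It also evaluates the BPS coefficient $\sigma_B^2(\rho)$ of \citet{BKR2022}. This is defined by \eqref{eq-GK} with $R^F$ replaced by the stationary process with marginal $\gamma$ and generator $L^Bf(r)=f'(r)+r_+(f(-r)-f(r))$. Write $\av{w}=\E[w(\tau)]$ for $\tau\sim\chi(2)$, and put
\[
 p(x)=e^{-\rho x},\qquad \ell(x)=1-\int_0^xre^{-\rho(x-r)}\dd r=1-\frac{e^{-\rho x}-1+\rho x}{\rho^2}.
\]

\begin{proposition}[Formulae and Ordering]\label{prop-sigma}
For every $\rho>0$,
\[
 \frac{\sigma_F^2(\rho)}{\sigma_F^2}=1-\frac{\av{\ell}^2}{1-\av{p}^2},\qquad
 \frac{\sigma_B^2(\rho)}{\sigma_F^2}=1-\av{\ell^2}-\frac{\av{p\ell}^2}{1-\av{p^2}},
\]
and $\sigma_B^2(\rho)<\sigma_F^2(\rho)<\sigma_F^2$.
\end{proposition}

Let $\Omega(\rho)=\rho e^{\rho^2/2}\int_\rho^\infty e^{-t^2/2}\dd t$. Substituting $\av{p}=1-\Omega(\rho)$, $\av{p^2}=1-\Omega(2\rho)$ and $\rho\av{xp}=1-(1+\rho^2)\av{p}$ recovers the expressions of \citet[Theorem~4.1]{SK2026}. The proof is in Appendix~\ref{app-C}. Neither limit theorem relies on it.

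\section{Conclusion}

Without refreshment, the OU structure of the FECMC potential is present in every dimension, and the limit only makes the noise Gaussian and the clock linear. The representation uses both the quadratic potential and the law \eqref{eq-W}. We have not addressed other targets.

\appendix

\section{Convergence without Refreshment}\label{app-A}

\begin{proof}[Proof of Proposition~\ref{prop-shot}]
Let $W_n$ be the variable drawn at the bounce $S_{n-1}$. By \eqref{eq-flow}, the momentum rises from $-\sqrt{Q_{S_{n-1}}}\,W_n$ to $0$, and no bounce can occur meanwhile. During this descent $Q$ falls by $Q_{S_{n-1}}W_n^2$, and the time taken is the square root of the fall. The bounce rate then grows from $0$ at unit speed. Hence the next bounce comes after a further time $\tau_n\sim\chi(2)$, independent of the past, during which $Q$ rises by $\tau_n^2$.

Define $\eta_n>0$ by
\[
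 1-W_n^2=e^{-\eta_n^2/(d-1)}.
\]
By \eqref{eq-W}, $\P[\eta_n>x]=e^{-x^2/2}$. On $[S_{n-1},S_n]$, therefore, $Q$ decreases by the factor $e^{-\eta_n^2/(d-1)}$ and then increases by $\tau_n^2$. By \eqref{eq-G}, $G$ does exactly the same on $[\Gamma_{n-1},\Gamma_n]$. Induction gives $Q_{S_n}=G_{\Gamma_n}$ and \eqref{eq-sandwich}. The common fall equals $(d-1)^{-1}\int_{\Gamma_{n-1}}^{\Gamma_n}G_u\dd u$, which gives \eqref{eq-clock}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
The stretch before the first bounce is negligible. Indeed, $R_{S_0-}^2=(R_0)_+^2+\tau_0^2$ with $\tau_0\sim\chi(2)$, so \eqref{eq-flow} gives
\begin{equation}\label{eq-start}
 S_0\le|R_0|+\tau_0=o_{\P}(d),\qquad \sup_{t\le S_0}|Q_t-Q_0|\le R_0^2+\tau_0^2=o_{\P}(\sqrt d).
\end{equation}

\emph{Step 1: the shot noise.} Put $H^d_u=(G_{(d-1)u}-(d-1))/\sqrt d$. Then \eqref{eq-G} reads
\[
 H^d_u=Z_u^d-\int_0^uH^d_s\dd s,\qquad Z^d_u:=H_0^d+\frac{J_{(d-1)u}-(d-1)u}{\sqrt d}.
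\]
The process $J$ has jump rate $1/2$, and its jumps have mean $2$ and second moment $8$. Thus $J_1$ has mean $1$ and variance $4$. Also, $H_0^d$ is independent of $J$, and $H_0^d=Y_0^d+o_{\P}(1)$ by \eqref{eq-start}. Donsker's theorem, applied to the unit increments of the increasing process $J$, gives $Z^d\Rightarrow Y_0+2B$, with $B$ a standard Brownian motion independent of $Y_0$. The solution
\[
 H^d_u=Z^d_u-\int_0^ue^{-(u-s)}Z_s^d\dd s
\]
depends continuously on $Z^d$ under locally uniform convergence. Hence
\begin{equation}\label{eq-H}
 H^d\Rightarrow H,\qquad \mathrm{d}H_u=-H_u\dd u+2\dd B_u,\qquad H_0=Y_0 .
\end{equation}

\emph{Step 2: the clocks.} All limits in this step and the next are in probability. Fix $x>0$ and let $n=\lfloor dx\rfloor$. The law of large numbers gives $\Gamma_n/(d-1)\to2x$. Since $G_{(d-1)u}/(d-1)=1+\sqrt d\,H^d_u/(d-1)$, it follows from \eqref{eq-H} that $G/(d-1)\to1$ uniformly on $[0,\Gamma_n]$. By \eqref{eq-clock}, $S_k-S_{k-1}=\tau_k+(1+o_{\P}(1))\eta_k$ uniformly in $1\le k\le n$. A second use of the law of large numbers gives
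\[
 S_{\lfloor dx\rfloor}/d\to2\E[\tau]\,x=\sqrt{2\pi}\,x .
\]

\emph{Step 3: conclusion.} Let $n(t)=\min\{n\ge0:S_n>dt\}$, let $\Gamma_{-1}=0$, and put $a=\sqrt{2/\pi}$. By Step~2, $n(t)/d\to t/\sqrt{2\pi}$, so both endpoints of the interval
\[
 I_t=\Bigl[\frac{\Gamma_{n(t)-1}}{d-1},\frac{\Gamma_{n(t)}}{d-1}\Bigr]
\]
tend to $at$. They are nondecreasing in $t$, so the convergence is uniform on each $[0,T]$. By \eqref{eq-sandwich} and \eqref{eq-start},
\[
 \sup_{t\le T}|Y^d_t-H^d_{at}|\le\sup_{t\le T}\,\sup_{u\in I_t}|H^d_u-H^d_{at}|+o_{\P}(1).
\]
The right-hand side tends to $0$, because $H^d$ converges in law to a continuous process. Thus $Y^d\Rightarrow(H_{at})_{t\ge0}$. This process solves \eqref{eq-OU} with $\sigma^2=4a=\sqrt{32/\pi}$.
\end{proof}

\section{Convergence with Refreshment}\label{app-B}

Fix $\rho>0$. We use the following standard criterion. It is a special case of \citet[Chapter~4, Theorem~8.2 and Corollary~8.6]{EK1986}, since $C_c^\infty(\R)$ is a core for the generator $A$ of \eqref{eq-OU} by Theorem~2.1 in their Chapter~8.

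\begin{quote}
Let $Y^d_0\Rightarrow Y_0$. Suppose that for each $\phi\in C_c^\infty(\R)$ there are c\`adl\`ag processes $\Phi^d,\Psi^d$, adapted together with $Y^d$ to some filtration, such that $\Phi^d_t-\int_0^t\Psi^d_s\dd s$ is a martingale and, for every $T>0$,
\begin{equation}\label{eq-EK}
 \E\Bigl[\sup_{t\le T}|\Phi_t^d-\phi(Y_t^d)|\Bigr]\to0,\qquad
 \sup_{t\le T}\E\bigl[|\Psi_t^d-A\phi(Y^d_t)|^2\bigr]\to0 .
\end{equation}
Then $Y^d\Rightarrow Y$.
\end{quote}

Let $\cP$ be the space of continuous functions of polynomial growth on $\R$, and let $\cP^1=\{f\in C^1(\R):f'\in\cP\}$. For $f\in\cP^1$, define
\[
 \cL_0f=L^Ff+\rho\bigl(\gamma(f)-f\bigr),\qquad
 \cL_1f=\tfrac12\bigl(r_+\,\nu(rf')+\rho\,\gamma(rf')\bigr).
\]

\subsection{The Resolvent}

The following calculation extends the one made for $b(r)=r$ in \citet[Appendix~D]{SK2026}.

\begin{lemma}[Solution of the Poisson Equation]\label{lem-Poisson}
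For every $b\in\cP$ there is a function $\cR b\in\cP^1$ such that $(\rho-L^F)\cR b=b$ and $\cL_0\cR b=\gamma(b)-b$.
\end{lemma}

\begin{proof}
Put $\Lambda(r)=\rho r+r_+^2/2$ and
\begin{equation}\label{eq-T}
 \cT b(r)=e^{\Lambda(r)}\int_r^\infty b(s)e^{-\Lambda(s)}\dd s .
\end{equation}
Then $|\cT b(r)|\le\int_0^\infty e^{-\rho t}|b(r+t)|\dd t$ and $(\cT b)'=(\rho+r_+)\cT b-b$, so $\cT b\in\cP^1$. Since $\cT r_+=1-\rho\cT1<1$, we can choose $c\in\R$ such that $f=\cT(b+c\,r_+)$ satisfies $\nu(f)=c$. Then $(\rho-L^F)f=b$.

Next, $\gamma(L^Ff)=0$, because $\gamma(f')=\gamma(rf)$ and $\gamma(r_-f)=\gamma(r_+)\nu(f)$. Hence $\rho\gamma(f)=\gamma(b)$, and so $\cL_0f=\gamma(b)-b$.
\end{proof}

If $F\in\cP^1$ solves $(\rho-L^F)F=r$, then Dynkin's formula gives $F(R_0^F)=\int_0^\infty e^{-\rho t}\E[R_t^F|R_0^F]\dd t$. Therefore
\begin{equation}\label{eq-GK2}
 \sigma_F^2(\rho)=8\gamma(rF).
\end{equation}
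This number is nonnegative, since by \eqref{eq-GK} and stationarity it equals $8\rho\E[(\int_0^\infty e^{-\rho t}R^F_t\dd t)^2]$.

\subsection{Expansion of the Generator}

Write $q=d+\sqrt d\,y$. The generator of the Markov process $(Y_t^d,R_{dt})$ acts on a product $\psi(y)f(r)$ by
\[
 \cA_d(\psi f)=2\sqrt d\,r\psi'f+d\,\psi\Bigl\{f'+r_+\bigl(\E[f(-\sqrt q\,W)]-f\bigr)+\rho\bigl(\E[f(\sqrt q\,\Theta)]-f\bigr)\Bigr\}.
\]
For $\psi\in C_c^\infty(\R)$ and $f\in\cP^1$, Dynkin's formula \citep[Theorem~26.14]{Davis1993} yields a true martingale, since $|R_t|\le|X_0|+t$ and $X_0$ has moments of all orders.

\begin{lemma}[First-Order Expansion]\label{lem-expansion}
For $\psi\in C_c^\infty(\R)$ and $f\in\cP^1$,
\[
 \cA_d(\psi f)=d\,\psi\cL_0f+\sqrt d\,\bigl\{2r\psi'f+y\psi\cL_1f+(1+|r|)\,o(1)\bigr\},
\]
where $o(1)\to0$ uniformly in $(y,r)$.
\end{lemma}

\begin{proof}
Let $(\omega,\xi,k)$ stand for either $(-W,-\tau,d+1)$ or $(\Theta,\zeta,d)$, where $\zeta\sim\gamma$. As $\psi$ has compact support, it suffices to show that whenever $y_d\to y$ and $q=d+\sqrt d\,y_d$,
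\begin{equation}\label{eq-goal}
 \sqrt d\,\bigl(\E[f(\sqrt q\,\omega)]-\E[f(\xi)]\bigr)\to\frac y2\E[\xi f'(\xi)].
\end{equation}
Take $\kappa>0$ independent of $\omega$, with $\kappa^2$ chi-squared on $k$ degrees of freedom. Since $W^2\sim\mathrm{Beta}(1,\frac{d-1}2)$, and $\Theta$ is symmetric with $\Theta^2\sim\mathrm{Beta}(\frac12,\frac{d-1}2)$, the product $\kappa\omega$ has exactly the law of $\xi$. In particular, $\sqrt d\,\omega\Rightarrow\xi$, and Jensen's inequality gives
\begin{equation}\label{eq-moments}
 \E[|\sqrt d\,\omega|^m]\le\E[|\xi|^m],\qquad m\ge2 .
\end{equation}
By the mean value theorem, the left-hand side of \eqref{eq-goal} is the expectation of
\[
 (\sqrt q-\kappa)\cdot\sqrt d\,\omega f'(\tilde\kappa\omega),\qquad\text{with $\tilde\kappa$ between $\kappa$ and $\sqrt q$.}
\]
The first factor is independent of $\omega$, is bounded in $L^2$, and converges in law to $N(y/2,1/2)$. The second is bounded in every $L^m$, by \eqref{eq-moments} and $|\tilde\kappa\omega|\le\sqrt q\,|\omega|+|\kappa\omega|$. As $\tilde\kappa/\sqrt d\to1$ in probability, the two factors converge jointly, to an $N(y/2,1/2)$ variable and an independent copy of $\xi f'(\xi)$. Their product is uniformly integrable, and \eqref{eq-goal} follows.
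\end{proof}

\subsection{Proof of Theorem~\ref{thm-rho}}

Put $f=\cR(2r)$, $g=\cR(2rf)$ and $h=\cR(\cL_1f)$. For $\phi\in C_c^\infty(\R)$, define
\[
 \phi_d(y,r)=\phi(y)+\frac1{\sqrt d}\,\phi'(y)f(r)+\frac1d\bigl(\phi''(y)g(r)+y\phi'(y)h(r)\bigr).
\]
We have $\cA_d\phi=2\sqrt d\,r\phi'$, and we apply Lemma~\ref{lem-expansion} to the other three terms. The terms of order $\sqrt d$ cancel, since $\cL_0f=-2r$. By Lemma~\ref{lem-Poisson}, $g$ and $h$ replace the coefficients $2rf$ and $\cL_1f$ of the terms of order one by their means. Thus, for some $m\ge1$,
\begin{equation}\label{eq-limit-generator}
 \cA_d\phi_d=\alpha\phi''+\beta y\phi'+(1+|r|)^m\,o(1),\qquad\alpha=\gamma(2rf),\quad\beta=\gamma(\cL_1f).
\end{equation}
By \eqref{eq-GK2} with $F=f/2$, we have $\alpha=\sigma_F^2(\rho)/2$.

To find $\beta$, note that $\E[\cA_d\phi_d(Y^d_0,R_0)]=0$ by stationarity. In the limit,
\[
 \alpha\E[\phi''(Y_0)]+\beta\E[Y_0\phi'(Y_0)]=0\qquad\text{for all }\phi\in C_c^\infty(\R).
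\]
Since $\E[Y_0\phi'(Y_0)]=2\E[\phi''(Y_0)]$ for $Y_0\sim N(0,2)$, this forces $\beta=-\alpha/2$. Hence $\alpha\phi''+\beta y\phi'=A\phi$.

Let $\Phi^d$ and $\Psi^d$ be $\phi_d$ and $\cA_d\phi_d$ evaluated along $(Y^d_t,R_{dt})$. The second condition in \eqref{eq-EK} follows from \eqref{eq-limit-generator}, because $R_{dt}\sim\gamma$. For the first, enlarge $m$ so that $|\phi_d-\phi|\le Cd^{-1/2}(1+|r|)^m$. By \eqref{eq-flow},
\[
 \sup_{t\le dT}|R_t|^{3m}\le|R_0|^{3m}+3m\int_0^{dT}|R_t|^{3m-1}\dd t+\sum_{\text{events }t\le dT}|R_t|^{3m}.
\]
By stationarity, the sum has expectation
\[
 dT\,\E\Bigl[Q_0^{3m/2}\bigl((R_0)_+\E[W^{3m}]+\rho\E[|\Theta|^{3m}]\bigr)\Bigr].
\]
This is $O(d)$ by \eqref{eq-moments}, since $Q_0/d$ has bounded moments. The other two terms also have expectation $O(d)$. Hence $\E[\sup_{t\le dT}|R_t|^m]=O(d^{1/3})=o(\sqrt d)$, which gives the first condition. \qed

\section{Evaluation of the Diffusion Coefficients}\label{app-C}

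\begin{proof}[Proof of Proposition~\ref{prop-sigma}]
Let $w$ be continuous and of polynomial growth on $[0,\infty)$, and put $F=\cT(r_+w-r_-)$. From \eqref{eq-T} and Fubini's theorem,
\[
 1+F(-x)=\ell(x)+\av{pw}\,p(x)\quad(x\ge0),\qquad \sqrt{2\pi}\,\gamma(r_+F)=\av{(1-\ell)w}.
\]
The function $F$ solves $(\rho-L^F)F=r$ if $w=1+\nu(F)$. It solves $(\rho-L^B)F=r$ if $w(x)=1+F(-x)$. These conditions are met, respectively, by
\[
 w_F=\frac{\av{\ell}}{1-\av{p}^2},\qquad w_B=\ell+\frac{\av{p\ell}}{1-\av{p^2}}\,p .
\]
In both cases $\sqrt{2\pi}\,\gamma(r_-F)=\nu(F)=\av{w}-1$, and so $\sqrt{2\pi}\,\gamma(rF)=1-\av{\ell w}$. The derivation of \eqref{eq-GK2} applies equally to $L^B$, and $8/\sqrt{2\pi}=\sigma_F^2$. This proves the two formulae.

Since $\ell(x)>1-x^2/2$ for $x>0$, we have $\av{\ell}>0$, and hence $\sigma_F^2(\rho)<\sigma_F^2$. Finally, the functional $2\av{\ell w}-\av{w^2}+\av{pw}^2$ is strictly concave on $L^2(\chi(2))$, because $\av{p^2}<1$. It is maximized by $w_B$ over the whole space and by $w_F$ over the constants, with values $\av{\ell w_B}$ and $\av{\ell w_F}$. As $w_B$ is unbounded, it is not constant. Thus $\av{\ell w_B}>\av{\ell w_F}$, that is, $\sigma_B^2(\rho)<\sigma_F^2(\rho)$.
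\end{proof}

\end{document}
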